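\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Unique subgraphs are abundant at every edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is a unique subgraph of $H$ if exactly one subgraph of $H$ is isomorphic to $G$. Erd\H{o}s asked whether one graph on $n$ vertices can have a positive proportion of all $n$-vertex graphs as unique subgraphs, and Brada\v{c} and Christoph proved that it cannot. We show that the answer is reversed once the number of edges is prescribed, and we find the optimal proportion. If $M/(n\log n)\to\infty$ and $M\le(1-\varepsilon)\binom n2$, then the largest proportion of the graphs with $n$ vertices and $M$ edges that are unique subgraphs of a single $n$-vertex graph is $1/e+o(1)$. More precisely, a graph that misses a proportion $u$ of them contains a proportion at most $u\log(1/u)+o(1)$ exactly once, and this is sharp for every $u\in(0,1)$.
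\end{abstract}

\section{Introduction}

A universal graph contains every member of a given family. If it does so economically, one might hope that many members appear in it only once. Entringer and Erd\H{o}s~\cite{EE} raised this question in 1972 for the family of all graphs. Call $G$ a \emph{unique subgraph} of $H$ if exactly one subgraph of $H$ is isomorphic to $G$. Let $f(n)$ be the largest number of unique subgraphs of an $n$-vertex graph, divided by $2^{\binom n2}/n!$, which is asymptotically the number of unlabelled graphs on $n$ vertices. Following work of Entringer and Erd\H{o}s and of Harary and Schwenk~\cite{HS}, Brouwer~\cite{Br} proved that $f(n)\ge e^{-O(n)}$. Erd\H{o}s~\cite{Er} asked whether $f(n)$ is bounded away from zero, and Brada\v{c} and Christoph~\cite{BC} showed that in fact $f(n)\to0$.

Their proof depends on the fact that the number of edges of a random graph is spread over many values. It is natural to ask whether this is the only obstacle, that is, whether Erd\H{o}s' question has a positive answer among graphs with a given number of edges. Put $N=\binom n2$. These graphs were counted by Wright~\cite{Wr}.

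\begin{theorem}[Wright]\label{thm:wright}
If $\min\{M,N-M\}/n-\frac12\log n\to\infty$, then there are $(1+o(1))\binom NM/n!$ unlabelled graphs with $n$ vertices and $M$ edges.
\end{theorem}

For an $n$-vertex graph $H$, let $f_k(H,M)$ be the proportion of the unlabelled graphs with $n$ vertices and $M$ edges that have exactly $k$ copies in $H$. Let $f(n,M)$ be the maximum of $f_1(H,M)$ over all such $H$. We call a sequence $M=M(n)$ \emph{admissible} if $M/(n\log n)\to\infty$ and $M\le(1-\varepsilon)N$ for some fixed $\varepsilon>0$. Our main result determines $f(n,M)$ asymptotically throughout this range.

\begin{theorem}\label{thm:main}
For every admissible $M$,
\[ \lim_{n\to\infty}f(n,M)=\frac1e. \]
\end{theorem}

As far as we know, no positive lower bound was available for any admissible $M$. Indeed, the case $M=\lfloor N/2\rfloor$ alone already replaces Brouwer's exponentially small bound on $f(n)$ by a polynomial one. Theorem~\ref{thm:main} follows from a sharp trade-off between containing many graphs and containing them only once. Write $h(u)=u\log(1/u)$ and $h(0)=0$. The maximum of $h$ is $h(1/e)=1/e$.

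\begin{theorem}\label{thm:tradeoff}
Let $M$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item For every fixed $k\ge1$, uniformly over all $n$-vertex graphs $H$,
\[ f_k(H,M)\le h\big(f_0(H,M)+\dots+f_{k-1}(H,M)\big)+o(1)\le \frac1e+o(1). \]
\item For every fixed $u\in(0,1)$, there are $n$-vertex graphs $H$ with $f_0(H,M)=u+o(1)$ and $f_1(H,M)=h(u)+o(1)$.
\end{enumerate}
\end{theorem}

Brada\v{c} and Christoph pointed out an analogy between unique subgraphs and the edge-statistics conjecture of Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT}, proved in~\cite{FS,KST,MMNT}. The answer there is $1/e$, so Theorem~\ref{thm:main} shows that the analogy extends to the constant.

The work closest to our construction is that of Shu, Wu and Xue~\cite{SWX}. They proved that the analogue of $f(n)$ for $r$-uniform hypergraphs is at least $2/9-o(1)$ when $r\ge3$, and suggested on the basis of a Poisson heuristic that the truth may be $1/e$. Like them, we use a random host and estimate how its complement overlaps its own permuted copies. Their estimate needs two typical copies to be edge-disjoint, which fails for graphs.

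\medskip
\textbf{Notation, terminology and preliminaries.}
Logarithms are natural and asymptotics are as $n\to\infty$. We identify a graph on $[n]$ with its set of edges and write $H^c$ for the complement of $H$. The uniformly random graph on $[n]$ with $M$ edges is denoted by $\calG(n,M)$. A \emph{packing} of two graphs $A,B$ on $[n]$ is a permutation $\pi$ with $\pi(A)\cap B=\emptyset$. We write $X(A,B)$ for the number of packings and note that $X(A,B)=X(B,A)$. The probability that $\calG(n,b)$ avoids $a$ given pairs is
\[ P_b(a)=\prod_{i<b}\Big(1-\frac a{N-i}\Big)=\prod_{i<a}\Big(1-\frac b{N-i}\Big)=P_a(b), \]
where the indices start at $0$.

Let $\Phi$ be the standard normal distribution function, so that $\Phi(-t)\le e^{-t^2/2}/t$ for $t>0$. We use the de Moivre--Laplace theorem in the following form~\cite[Chapter VII]{Fe}. If $p$ is bounded away from $0$ and $1$ and $t=O(\sqrt{\log \ell})$, then
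\begin{equation}\label{eq:ML}
\Pr\Big[\Bin(\ell,p)\le \ell p+t\sqrt{\ell p(1-p)}\Big]=(1+o(1))\Phi(t)\qquad\text{as }\ell\to\infty.
\end{equation}

\subsection{Proof sketch}
By Theorem~\ref{thm:wright}, it is enough to study $X(G,H^c)$ for $G\sim\calG(n,M)$.

The upper bound uses almost nothing about graphs. Suppose that a random set often contains exactly one member of some family. Then the sets containing no member have, on average, many elements whose addition creates one. Adding $j$ such elements at once produces many new sets, and a random decoding procedure limits how often the same set is produced, simultaneously for all $j$. The resulting inequality is a truncated exponential series, which is where $e$ comes from. The idea is related to the satisfiability coding lemma of Paturi, Pudl\'ak and Zane~\cite{PPZ} and to Razborov's encoding proof of the switching lemma.

For the lower bound we construct a random $H$ for which $X(G,H^c)$ is asymptotically Poisson with any prescribed mean. We show by the second moment method that, with slightly fewer edges, the number of packings is concentrated and the packings are nearly disjoint. The remaining edges then destroy these packings almost independently. The benefit of fixing the number of edges in such a calculation goes back to Janson~\cite{Ja} and Riordan~\cite{Ri}, and packings of two random graphs were studied by Bollob\'as, Janson and Scott~\cite{BJS}.

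There is also an arithmetic difficulty. When $M=N/2$, adding an edge to $H$ roughly doubles the expected number of packings, so this expectation usually cannot be made close to $1$. We therefore make it too large and give $H^c$ one vertex of degree $D=\Theta(\sqrt{n\log n})$. A fixed fraction of the expectation then comes from sending this vertex to a vertex of $G$ whose degree is so small that, typically, no such vertex exists. The value of $D$ controls this fraction, while the remaining packings stay concentrated. The same effect occurs in the random energy model at its critical temperature~\cite{BKL}.

\section{Proof of Theorem~\ref{thm:tradeoff}}

\subsection{Reduction to packings}
\begin{lemma}\label{lem:reduction}
Let $M$ be admissible and $G\sim\calG(n,M)$. Uniformly over $k$ and over all graphs $H$ on $[n]$,
\[ f_k(H,M)=\Pr[X(G,H^c)=k]+o(1). \]
\end{lemma}
\begin{proof}
We argue as in~\cite{BC}. Suppose there are $t$ unlabelled graphs with $n$ vertices and $M$ edges, of which $t'$ have a non-trivial automorphism. Counting labellings gives $\binom NM\le n!(t-t'/2)$, so $t'=o(t)$ by Theorem~\ref{thm:wright}. Each asymmetric graph has $n!$ labellings. Hence the isomorphism class of $G$ is within total variation distance $o(1)$ of uniform, and $G$ is asymmetric with high probability. The copies in $H$ of an asymmetric graph $G$ correspond bijectively to the permutations $\pi$ with $\pi(G)\subseteq H$.
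\end{proof}

\subsection{The upper bound}
\begin{lemma}\label{lem:slice}
Fix $k\ge1$. Consider a multiset of $m$-element subsets of an $N$-element set, and let $Y(S)$ be the number of its members contained in $S$. Let $R_i$ denote a uniformly random $i$-element subset. If $1\le m=o(r)$, $N-r\to\infty$ and $r/(N-r)=o(m)$, then
\[ \Pr[Y(R_r)=k]\le h\big(\Pr[Y(R_r)<k]\big)+o(1). \]
\end{lemma}
\begin{proof}
Let $\calU=\{S: Y(S)\ge k\}$. For each $S\in\calU$, fix a smallest subset of $S$ that lies in $\calU$. We call it the \emph{witness} of $S$ and denote its size by $w(S)$, so that $m\le w(S)\le km$. Put
\[ \tau=\binom N{r-1}\Big/\binom Nr=\frac r{N-r+1},\qquad \delta=\frac\tau m=o(1). \]
For $S\notin\calU$, call an element $e$ \emph{pivotal} for $S$ if $S+e\in\calU$, and give it the weight $\tau/w(S+e)\le\delta$. Let $s_j(S)$ be the $j$th elementary symmetric polynomial of these weights, with $s_0(S)=1$. For $S\in\calU$, set $s_j(S)=0$ for all $j\ge0$.

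If $Y(U)=k$, then the witness of $U$ is the union of the $k$ members contained in $U$, and $U-e\notin\calU$ for each of its $w(U)$ elements $e$. Thus every such $r$-set $U$ contributes $\tau$ to $\sum_{|S|=r-1}s_1(S)$, and
\begin{equation}\label{eq:first}
\Pr[Y(R_r)=k]\le\E[s_1(R_{r-1})].
\end{equation}

\begin{claim}\label{claim:kraft}
For every fixed $t$, we have $\sum_{j=0}^t\E[s_j(R_{r-1})]\le1+o(1)$.
\end{claim}
\begin{proof}
Starting from an $r$-set $U$, repeatedly delete a uniformly random element of the witness of the current set, until the current set leaves $\calU$. Suppose that $U=S\cup I$, where $S\notin\calU$ and every element of $I$ is pivotal for $S$. Then the process ends at $S$ with probability at least $\prod_{e\in I}1/w(S+e)$. This is clear for $I=\emptyset$. Otherwise $U\in\calU$, and its witness is not contained in $S$, so the witness contains some $e\in I$. This element is deleted first with probability $1/w(U)\ge1/w(S+e)$, and we conclude by induction on $|I|$.

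For a given $U$, these probabilities sum over $S$ to at most $1$. Summing over $U$ gives
\[ \sum_{j\ge0}\tau^{-j}\binom N{r-j}\E[s_j(R_{r-j})]\le\binom Nr. \]
Since $r$ and $N-r$ tend to infinity, $\binom N{r-j}=(1+o(1))\tau^j\binom Nr$ for fixed $j$. Therefore $\sum_{j=0}^t\E[s_j(R_{r-j})]\le1+o(1)$.

It remains to move all the terms to the same level. Let $1\le j\le t$, and obtain $R_{r-j}$ from $S=R_{r-1}$ by deleting $j-1$ random elements. Given $j$ pivotal elements $e$ for $S$, the witnesses of the sets $S+e$ are all untouched with probability at least $1-j^2km/(r-1)=1-o(1)$. In that case these elements remain pivotal, with the same weights. So $\E[s_j(R_{r-j})]\ge(1-o(1))\E[s_j(R_{r-1})]$. Similarly, deleting a random element from an $r$-set in $\calU$ hits its witness with probability at most $km/r$. Hence
\begin{equation}\label{eq:zero}
\Pr[R_{r-1}\notin\calU]=\Pr[R_r\notin\calU]+o(1),
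\end{equation}
which deals with $j=0$.
\end{proof}

Passing to a subsequence, assume that $\Pr[Y(R_r)<k]\to u$ and $\Pr[Y(R_r)=k]\to v$. We must show that $v\le h(u)$. Fix $t\ge2$ and let $Z=\max\{s_1(R_{r-1})-t\delta,0\}$. All weights are at most $\delta$, so choosing $j$ distinct pivotal elements one at a time shows that $j!\,s_j(R_{r-1})\ge Z^j$ for $1\le j\le t$.

By~\eqref{eq:first}, $\E[Z]\ge v-o(1)$. By~\eqref{eq:zero}, $Z$ vanishes outside an event of probability $u+o(1)$. If $u=0$, then the bound $\E[Z^2]\le2+o(1)$ and the Cauchy--Schwarz inequality give $v=0$. If $u>0$, then Jensen's inequality and Claim~\ref{claim:kraft} give
\[ u\sum_{j=0}^t\frac{(v/u)^j}{j!}\le1. \]
Letting $t\to\infty$, we obtain $ue^{v/u}\le1$, that is, $v\le h(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(i)]
Let $m=e(H^c)$, $G\sim\calG(n,M)$ and $X=X(H^c,G)$. If $m<n/3$, then $H^c$ has at least $n/3$ isolated vertices. In that case $X$ is a multiple of $\lfloor n/3\rfloor!$, so $X\ne k$ for large $n$. If $m>Nn\log n/M$, then $\E[X]\le n!\,e^{-mM/N}=o(1)$. We may therefore assume that $n/3\le m\le Nn\log n/M=o(N)$.

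Now $G^c$ is a uniformly random set of $r=N-M\ge\varepsilon N$ pairs, and $X$ is the number of members of the multiset $\{\pi(H^c):\pi\in S_n\}$ that it contains. We have $m=o(r)$ and $r/(N-r)\le N/M=o(n)=o(m)$. The result follows from Lemmas~\ref{lem:slice} and~\ref{lem:reduction}.
\end{proof}

\subsection{The random hosts}
From now on, $A$ is a random graph on $[n]$ with exactly $a$ edges, and $B\sim\calG(n,b)$ is independent of $A$. We write
\[ q=a/N,\qquad \rho=b/N,\qquad p=1-\rho,\qquad \nu=n!\,P_b(a), \]
and we always assume that $\nu=\Theta(1)$. We work in one of two settings.

\medskip
\textbf{The sparse setting.} Here $\rho\to0$, $a=O(b)$ and $A\sim\calG(n,a)$. We put $D=0$ and $\mu=1$.

\medskip
\textbf{The dense setting.} Here $\rho$ tends to a limit in $(0,1)$. Put $x=\sqrt{2\log n}$ and $s=\sqrt{p\rho n}$. We are given an integer $D$ such that
\[ \beta:=\rho D/s=x+O(1),\qquad\text{and we put}\qquad \mu=\Phi(x-\beta). \]
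Call the vertex $n$ the \emph{root}. Split the $n-1$ pairs containing the root into $D$ groups of sizes as equal as possible. Orient the complete graph on $[n-1]$ so that the in-degree and out-degree of each vertex differ by at most one. List its arcs so that arcs with the same tail are consecutive, and cut the list into $a-D$ intervals of lengths as equal as possible. These intervals are the remaining groups. The graph $A$ consists of one uniformly random pair from each of the $a$ groups, chosen independently. The purpose of the orientation is to prevent vertices of small degree in $A$.

\medskip
In both settings $q\to0$; in the dense setting this follows from $\nu\le n!\,p^a$. Hence $\log P_b(a)=(1+o(1))a\log p$, and the assumption $\nu=\Theta(1)$ gives
\begin{equation}\label{eq:sizes}
a\log(1/p)=(1+o(1))n\log n,\qquad \rho q=\Theta\Big(\frac{\log n}n\Big),\qquad \Omega\Big(\frac{\log n}n\Big)\le q\le O\Big(\sqrt{\frac{\log n}n}\Big).
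\end{equation}
Moreover, every set $Z$ of pairs satisfies
\begin{equation}\label{eq:spread}
\Pr[Z\subseteq A]\le\prod_{e\in Z}q_e,
\end{equation}
with the numbers $q_e$ chosen as follows. In the sparse setting, $q_e=q_0:=q$ for all $e$, and we put $q_1=0$. In the dense setting, $q_e=q_1=(1+O(D/n))D/n$ if $e$ contains the root, and $q_e=q_0=(1+O(q))q$ otherwise.

For a set $S$ of vertices, let $d(S)$ be the number of edges of $A$ meeting $S$.

\begin{lemma}\label{lem:incident}
There is a constant $c>0$ such that, uniformly over all sets $S$ of $j\ge2$ vertices,
\[ \E\big[p^{d(S)}\big]\le n^{-j(1+c(n-j)/n-o(1))}. \]
\end{lemma}
\begin{proof}
In the sparse setting, the proportion of pairs meeting $S$ is $\phi\ge1-(1-j/n)^2=\frac jn\big(1+\frac{n-j}n\big)$. The expectation is an elementary symmetric mean, so Maclaurin's inequality bounds it by $(1-\rho\phi)^a\le e^{-\rho a\phi}$. By~\eqref{eq:sizes}, $\rho a=(1+o(1))n\log n$, and we may take $c=1$.

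In the dense setting, every interval has length at most $L=(1+o(1))/q$. The arcs leaving a non-root vertex therefore include at least $(n-3)/(2L)-2=(1-o(1))a/n$ whole groups, and the root has $D\ge a/n$ groups of its own. By~\eqref{eq:sizes}, the groups belonging in this way to vertices of $S$ contribute a factor of at most $n^{-j(1-o(1))}$.

Since $S$ contains at least $j/2$ non-root vertices and the orientation is balanced, at least $j(n-j-2)/4$ arcs enter $S$ from outside. None of them lies in the groups already used. A group in which these arcs have proportion $\phi$ contributes a factor of at most $1-\rho\phi\le e^{-\rho\phi}$. By independence, we gain a further factor $\exp(-\rho j(n-j-2)/(4L))$, and $\rho/L=\Omega(\log n/n)$.
\end{proof}

\subsection{Overlaps}
For a permutation $\sigma$, let
\[ J(\sigma)=|A\cap\sigma(A)|=|\{e\in A:\sigma e\in A\}|, \]
and let $g(\sigma)$ be the number of fixed points of $\sigma^2$. A $g$-element set has at most $2^gg^{g/2}$ involutions, so for $g\ge1$ the proportion of permutations with $g(\sigma)=g$ is at most
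\begin{equation}\label{eq:involutions}
2^gg^{g/2}/g!\le(2e/\sqrt g)^g.
\end{equation}
Given a constant $\eta>0$, call $\sigma\ne\mathrm{id}$ \emph{tame} if $g(\sigma)\le\eta n$, and \emph{wild} otherwise. We first show that wild permutations can be ignored.

\begin{lemma}\label{lem:wild}
There is an event $\mathcal E$, depending only on $A$ and of probability $1-o(1)$, such that for every fixed $\eta>0$,
\[ \sum_{\sigma\text{ wild}}\E\big[p^{a-J(\sigma)}\one_{\mathcal E}\big]=o(1). \]
\end{lemma}
\begin{proof}
Let $\sigma\ne\mathrm{id}$, let $S$ be the set of vertices it moves, and put $j=|S|$ and $\kappa=\lceil jnq/\sqrt{\log n}\rceil$. By~\eqref{eq:sizes}, $\kappa\ge7j$ for large $n$, and $p^{-\kappa}=n^{o(j)}$. Let $\mathcal E$ be the event that, for every $\sigma\neq\mathrm{id}$, at most $4\kappa$ edges $e\in A$ meet $S$ and satisfy $\sigma e\in A$.

At most $j/2$ pairs meeting $S$ are fixed by $\sigma$. So if the condition fails for $\sigma$, we can greedily find $\kappa$ pairs $e\ne\sigma e$ meeting $S$ for which the sets $\{e,\sigma e\}$ are pairwise disjoint and contained in $A$. Summing over the pairs $e\ne\sigma e$ that meet $S$, we have
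\[ \sum_eq_eq_{\sigma e}\le jnq_0^2+2nq_0q_1+jq_1^2\le jnq\cdot n^{-1/3}. \]
By~\eqref{eq:spread}, the condition fails for $\sigma$ with probability at most
\[ \frac{(jnq\cdot n^{-1/3})^\kappa}{\kappa!}\le\big(e\sqrt{\log n}\,n^{-1/3}\big)^\kappa\le n^{-2j}. \]
At most $n^j$ permutations move exactly $j$ vertices, so $\Pr[\mathcal E]=1-o(1)$.

On $\mathcal E$ we have $a-J(\sigma)\ge d(S)-4\kappa$. By Lemma~\ref{lem:incident}, the term belonging to $\sigma$ is thus at most $n^{-j(1+c(n-j)/n-o(1))}$. The permutations with $n-j\ge\eta n/4$ contribute at most $\sum_{j\ge2}n^{-j(c\eta/4-o(1))}=o(1)$. Every other term is at most $n^{-(1-\eta/4-o(1))n}$, and by~\eqref{eq:involutions} there are at most $n^{(1-\eta/2+o(1))n}$ wild permutations.
\end{proof}

For tame permutations we need an estimate that is accurate to a factor $1+o(1)$. Let $T_0$ and $T_1$ be the sets of tame permutations that move and fix the vertex $n$, respectively.

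\begin{lemma}\label{lem:tame}
For every constant $K$ and every sufficiently small constant $\eta>0$, the following holds uniformly for $0\le y\le K\rho$:
\begin{align*}
\frac1{n!}\sum_{\sigma\in T_0}\E\big[(1+y)^{J(\sigma)}\big]&\le(1+o(1))\,e^{yNq^2},\\
\frac1{n!}\sum_{\sigma\in T_1}\E\big[(1+y)^{J(\sigma)}\big]&\le\frac{1+o(1)}n\,e^{yNq^2+yD^2/n}.
\end{align*}
\end{lemma}
\begin{proof}
Fix $\sigma$ and write $g=g(\sigma)$. As in~\cite{SWX}, we expand
\[ (1+y)^{J(\sigma)}=\sum_Zy^{|Z|}\,\one[Z\cup\sigma Z\subseteq A], \]
where $Z$ ranges over all sets of pairs. A \emph{run} is a non-empty set of pairs of the form $\{e,\sigma e,\dots,\sigma^{\ell-1}e\}$. Each $Z$ splits uniquely into maximal runs $R$, and the corresponding sets $R\cup\sigma R$ are pairwise disjoint. Give $R$ the weight $\omega(R)=y^{|R|}\prod_{e\in R\cup\sigma R}q_e$. By~\eqref{eq:spread},
\[ \E\big[(1+y)^{J(\sigma)}\big]\le\prod_R(1+\omega(R))\le\exp\Big(\sum_R\omega(R)\Big). \]
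We divide the runs into three classes.

First consider the runs $\{e\}$ with $\sigma e\ne e$. Their total weight is $W=y\sum_{e\ne\sigma e}q_eq_{\sigma e}$. Unless $\sigma$ fixes the root, there is at most one pair $e$ such that both $e$ and $\sigma e$ contain the root. Therefore
\[ W\le y\big(Nq_0^2+2nq_0q_1+q_1^2+\one[\sigma(n)=n]\,nq_1^2\big)\le yNq^2+\one[\sigma(n)=n]\,yD^2/n+o(1). \]

Next consider the runs with $|R\cup\sigma R|\ge3$. Each is determined by a starting pair and its length. Writing $q_*=\max\{q_0,q_1\}$ and summing a geometric series, we see that their total weight is $O(yq_*W)$. In the sparse setting this is $O(\rho^2q^3N)=O(q\log^2n)$, and in the dense setting it is $O(q_1\log^2n)$. Both are $o(1)$.

The remaining runs are whole orbits of length $1$ or $2$. The pairs in such an orbit either join two fixed points of $\sigma^2$, or are the two diagonals of a $4$-cycle of $\sigma$. Orbits of the first kind have total weight $O(yq_0g^2+q_1g)$. Those of the second kind have total weight $O(ny^2q_0^2+q_0q_1)=o(1)$.

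Altogether, for some constant $C$ that does not depend on $\eta$,
\[ \E\big[(1+y)^{J(\sigma)}\big]\le\exp\big(yNq^2+\one[\sigma(n)=n]\,yD^2/n+o(1)\big)\cdot\exp\Big(\frac{Cg^2\log n}n+\frac{Cg}{n^{1/3}}\Big). \]
For $g\le n^{1/4}$ the last factor is $1+o(1)$. For $n^{1/4}<g\le\eta n$, its product with the bound~\eqref{eq:involutions} is at most $n^{-(1/8-C\eta-o(1))g}$, and these terms sum to $o(1)$ if $C\eta<1/8$. This proves the first inequality. The second follows in the same way, applying~\eqref{eq:involutions} with $g-1$ in place of $g$ to the permutations of $[n-1]$.
\end{proof}

\subsection{The second moment}
The factor $e^{yNq^2}$ in Lemma~\ref{lem:tame} is large. It is cancelled because $B$ has a fixed number of edges.

\begin{lemma}\label{lem:ratio}
There is $y=(1+O(q))\rho/p$ such that, for all $0\le J\le a$,
\[ \frac{P_b(2a-J)}{P_b(a)^2}\le(1+o(1))(1+y)^Je^{-yNq^2}. \]
\end{lemma}
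\begin{proof}
Let $\gamma=\sum_{i<b}(N-a-i)^{-2}$ and define $y$ by $1+y=\frac{N-a}{N-a-b}\,e^{a\gamma}$. Then
\[ \frac{P_b(2a-J)}{P_b(a)^2}=\prod_{i<b}\Big(1+\frac{J(N-i)-a^2}{(N-a-i)^2}\Big)\le\exp\Big(J\sum_{i<b}\frac1{N-a-i}+Ja\gamma-a^2\gamma\Big)\le(1+y)^Je^{-a^2\gamma}. \]
Comparison with a telescoping sum gives $\gamma=(1+O(1/N))\frac b{(N-a)(N-a-b)}$. In particular, $N\gamma=(1+O(q))\rho/p$ and $a\gamma=O(q\rho)$. Hence
\[ 1+y=\big(1+(N-a)\gamma+O(\rho/N)\big)\big(1+a\gamma+O(q^2\rho^2)\big)=1+N\gamma+O(q\rho^2). \]
Thus $y$ has the stated size, and $yNq^2=a^2\gamma+O(Nq^3\rho^2)=a^2\gamma+o(1)$ by~\eqref{eq:sizes}.
\end{proof}

In the dense setting, call a vertex \emph{ordinary} if it has at most $pn+xs$ non-neighbours in $B$. In the sparse setting, call every vertex ordinary.

\begin{lemma}\label{lem:degrees}
In the dense setting, all vertices are ordinary with probability $1-o(1)$. Moreover, let $Z$ be a graph with at most $2a$ edges and condition on $B\cap Z=\emptyset$. Then the following hold uniformly in $Z$.
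\begin{enumerate}[label=(\alph*)]
\item A vertex of degree $D$ in $Z$ is ordinary with probability $\mu+o(1)$.
\item Two distinct vertices of degree at least $D$ in $Z$ are both ordinary with probability at most $\mu^2+o(1)$.
\item A vertex of degree at least $2D-\log^4n$ in $Z$ is ordinary with probability $O\big(ne^{-\beta^2}/x\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
After conditioning, $B$ is a uniformly random $b$-subset of a set of $N'=N-|Z|$ pairs. Put $\rho'=b/N'=\rho+O(\log n/n)$. Fix $\ell\le2n$ of these pairs and a pattern on them with $i$ edges. The probability of this pattern, divided by its probability when each pair is an edge independently with probability $\rho'$, is
\[ \frac{\Pr[\Bin(N'-\ell,\rho')=b-i]}{\Pr[\Bin(N',\rho')=b]}\le1+o(1), \]
by Stirling's formula. For events determined by the pairs at two vertices, we may thus pass to the independent model at the cost of a factor $1+o(1)$ in upper bounds.

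In the independent model, a vertex of degree $z$ in $Z$ has $z+\Bin(n-1-z,1-\rho')$ non-neighbours, and this is stochastically increasing in $z$. For $z=O(D)$, the standardised value of the threshold $pn+xs$ is $x-\rho z/s+O(\log n/\sqrt n)$. By~\eqref{eq:ML}, the vertex is therefore ordinary with probability $(1+o(1))\Phi(x-\rho z/s)$, and not ordinary with probability $(1+o(1))\Phi(\rho z/s-x)$.

Taking $Z=\emptyset$ proves the first assertion, since $n\Phi(-x)\le1/x$. Part (a) follows by bounding both the event and its complement. For (b), disregard the pair joining the two vertices. This makes the two counts independent and decreases each by at most one. In (c), the probability is
\[ O\big(\Phi(x-2\beta)\big)=O\big(e^{-(2\beta-x)^2/2}/x\big), \]
and $\beta^2-(2\beta-x)^2/2=x^2/2-(\beta-x)^2\le\log n$.
\end{proof}

Put $J_0=Nq^2\log n$. Then $J_0=o(a)$, and in the dense setting $J_0=O(\log^3n)$.

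\begin{lemma}\label{lem:second}
In either setting, there is a random variable $X^*$ such that
\[ \Pr[X^*\neq X(A,B)]=o(1),\qquad \E[X^*]=\nu\mu+o(1),\qquad \operatorname{Var}[X^*]\le\nu\mu+o(1). \]
Furthermore, with probability $1-o(1)$, any two distinct packings $\pi,\pi'$ satisfy $|\pi(A)\cap\pi'(A)|\le J_0$.
\end{lemma}
\begin{proof}
If $\mathcal E$ holds, let $X^*$ be the number of packings $\pi$ for which $\pi(n)$ is ordinary. Otherwise let $X^*=0$. The first two assertions follow from $\Pr[\mathcal E]=1-o(1)$ and Lemma~\ref{lem:degrees}.

Take $y$ from Lemma~\ref{lem:ratio}, and fix $\eta$ so that Lemma~\ref{lem:tame} applies to both $y$ and $2y+y^2$. Write an ordered pair of distinct permutations as $(\pi,\pi\sigma)$. Given $A$, both are packings with probability $P_b(2a-J(\sigma))\le P_b(a)p^{a-J(\sigma)}$. By Lemma~\ref{lem:wild}, the expected number of such pairs of packings with $\sigma$ wild, counted on $\mathcal E$, is $o(1)$.

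Next consider the pairs with $\sigma$ tame and $J(\sigma)>J_0$. By Lemmas~\ref{lem:ratio} and~\ref{lem:tame}, their expected number is at most
\[ \frac{O(1)}{n!}\sum_{\sigma\text{ tame}}(1+y)^{-J_0}\,\E\big[(1+y)^{2J(\sigma)}\big]\le\exp\big(-\Omega(\rho Nq^2\log n)+O(\rho Nq^2+\log n)\big). \]
This is $o(1)$, because $\rho Nq^2=\Omega(\log^2n)$ by~\eqref{eq:sizes}. The last assertion of the lemma follows.

It remains to count the pairs with $\sigma$ tame, $J(\sigma)\le J_0$, and both $\pi(n)$ and $\pi\sigma(n)$ ordinary. In the dense setting we apply Lemma~\ref{lem:degrees} with $Z=\pi(A)\cup\pi\sigma(A)$. By Lemmas~\ref{lem:ratio}, \ref{lem:tame} and~\ref{lem:degrees}(b), the permutations in $T_0$ contribute at most $\nu^2\mu^2+o(1)$. Those in $T_1$ contribute $O(1/n)$ in the sparse setting. In the dense setting, $\pi(n)$ has degree at least $2D-J_0$ in $Z$ when $\sigma\in T_1$, and $yD^2/n=\beta^2+o(1)$. By Lemma~\ref{lem:degrees}(c), the contribution of $T_1$ is then
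\[ O\Big(\frac{e^{\beta^2}}n\cdot\frac{ne^{-\beta^2}}x\Big)=o(1). \]
Hence $\E[X^*(X^*-1)]\le(\nu\mu)^2+o(1)$, which gives the bound on the variance.
\end{proof}

\subsection{The Poisson limit}
\begin{lemma}\label{lem:poisson}
In either setting, if $\nu\mu\to\lambda>0$, then $X(A,B)$ converges in distribution to a Poisson random variable with mean $\lambda$.
\end{lemma}
\begin{proof}
Fix a small $\theta>0$. Each factor $1-a/(N-i)$ of $P_b(a)$ is $1-\Theta(q)$, so there is $b'=b-O(1/q)$ with $P_b(a)/P_{b'}(a)\to\theta$. Generate $B$ by adding $b-b'$ uniformly random new edges to $B'\sim\calG(n,b')$. Since $b-b'=o(n)$, the pair $(A,B')$ belongs to the same setting as $(A,B)$, and its value of $\mu$ differs by $o(1)$. Its value of $\nu\mu$ therefore tends to $\lambda/\theta$.

Let $\ell=X(A,B')$. By Lemma~\ref{lem:second} and Chebyshev's inequality, with probability at least $1-\lambda\theta^{1/3}-o(1)$ we have $|\theta\ell-\lambda|\le\theta^{1/3}$, and the images of $A$ under any two of the $\ell$ packings share $o(a)$ edges. Condition on such $A$ and $B'$, and note that $\ell$ is bounded.

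The packings of $A$ and $B$ are the packings of $A$ and $B'$ whose images avoid the new edges. Any $j\ge1$ of the $\ell$ images cover $(j-o(1))a$ pairs, so they all survive with probability
\[ \prod_{i=b'}^{b-1}\Big(1-\frac{(j-o(1))a}{N-i}\Big)=\theta^j+o(1). \]
By inclusion--exclusion, the conditional distribution of $X(A,B)$ is within total variation distance $o(1)$ of $\Bin(\ell,\theta)$. This in turn is within distance $\ell\theta^2+\theta^{1/3}$ of the Poisson distribution with mean $\lambda$. Let $n\to\infty$ and then $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}(ii)]
Let $\lambda=\log(1/u)$ and $G\sim\calG(n,M)$. Passing to a subsequence, we may assume that $M/N$ converges. We choose a random graph $H$ independently of $G$.

Suppose first that $M/N\to0$. Let $m$ be the largest integer with $n!\,P_M(m)\ge\lambda$. Then $m=O(Nn\log n/M)=o(N)$, so $P_M(m+1)/P_M(m)\to1$ and $n!\,P_M(m)\to\lambda$. Take $H^c\sim\calG(n,m)$. Let $A$ be whichever of $G$ and $H^c$ has fewer edges, breaking ties arbitrarily, and let $B$ be the other. Since $P_M(m)=P_m(M)$, we are in the sparse setting with $\nu\mu\to\lambda$.

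Suppose instead that $M/N$ has a positive limit. Let $B=G$ and $b=M$, and let $a$ be the largest integer with $\nu=n!\,P_b(a)\ge2\lambda$. Then $\nu=\Theta(1)$ and $\lambda/\nu\le1/2$, so $\Phi^{-1}(\lambda/\nu)=O(1)$. Let $D$ be the integer nearest to $(x-\Phi^{-1}(\lambda/\nu))s/\rho$, and let $H^c$ be the graph $A$ of the dense setting. Again $\nu\mu\to\lambda$.

Write $F_k=f_k(H,M)$. In both cases, Lemmas~\ref{lem:poisson} and~\ref{lem:reduction} give
\[ \E[F_0]\to e^{-\lambda}=u\qquad\text{and}\qquad\E[F_1]\to\lambda e^{-\lambda}=h(u). \]
By part (i), and since $h''\le-1$ on $(0,1]$, every outcome of $H$ satisfies
\[ F_1\le h(F_0)+o(1)\le h(u)+h'(u)(F_0-u)-\tfrac12(F_0-u)^2+o(1). \]
Taking expectations shows that $\E[(F_0-u)^2]\to0$ and $\E|h(F_0)-F_1|\to0$. Hence, with high probability, $F_0=u+o(1)$ and $F_1=h(u)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:tradeoff}(i) with $k=1$ and Theorem~\ref{thm:tradeoff}(ii) with $u=1/e$.
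\end{proof}

\section{Concluding remarks}
Our results concern one number of edges at a time, and they do not give an asymptotic formula for $f(n)$. They also leave open the two ends of the range of $M$.

When $M=O(n\log n)$, the complement of a relevant host can have positive density, and the comparison of neighbouring levels in Lemma~\ref{lem:slice} breaks down.

When $N-M=o(N)$, the proof of the upper bound still applies as long as $(N-M)/(n\log n)\to\infty$. However, a single edge of $H$ now changes the expected number of packings by the unbounded factor $N/(N-M)$, whereas we have only used the root to correct a bounded factor. It would be interesting to decide whether this arithmetic obstruction is real. For instance, for small fixed $\alpha>0$, is there a sequence $M=N-n^{2-\alpha+o(1)}$ with $f(n,M)\to0$?

\end{document}
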